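# Moonshine for integral group rings: reduction to one prime, and the coefficient rings for which genus zero holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnahan and Urano attach a series $T_\phi$ to each complex homomorphism $\phi$ of the representation ring generated by the Moonshine module over $R[G]$. They prove that $T_\phi$ is quasi-replicable of exponent $|G|$ and conjecture that it is a Hauptmodul. We reduce the exponent to a single prime. We then prove that the conjecture holds for $R$ and all subgroups $G$ of the Monster if and only if $19!$ is a unit in $R$.

## 1. Introduction

Let $\mathbb M$ be the Monster and $V=\bigoplus_{n\ge0}V_n$ the self-dual integral form of the Moonshine module [Ca]. Let $R\subseteq\mathbb C$ be a subring and $G\le\mathbb M$. Write $\mathrm{Rep}_R(G)$ for the Green ring. Its Adams operations are defined by
$$\Lambda_{-t}X=\sum_i(-t)^i\Lambda^iX=\exp\Big(-\sum_{i\ge1}\psi^i(X)t^i/i\Big).$$
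Let $\mathrm{Rep}^\natural_R(G)$ be the smallest subring that contains the indecomposable summands of all $V_n\otimes R$ and is closed under the $\psi^i$. A *species* is a ring homomorphism $\phi:\mathrm{Rep}^\natural_R(G)\to\mathbb C$. It defines
$$T_\phi=\sum_n\phi(V_n\otimes R)\,q^{n-1}=q^{-1}+a_1q+a_2q^2+\cdots .$$

A series $f=q^{-1}+\sum a_nq^n$ is *quasi-replicable of exponent $N$* if there are series $f^{[m]}=\frac1mq^{-m}+\cdots$, with $f^{[1]}=f$, such that:

* the coefficient of $q^n$ in $f^{[m]}$ is $a_{mn}$ when $\gcd(m,n)=1$;
* the coefficient of $x^aq^b$ in $\exp(-\sum_m x^mf^{[m]})$ vanishes when $(a-1)b$ is prime to $N$.

As in the proof in [CU], these are treated as conditions on formal series. Following [CU], a *Hauptmodul* means one for a discrete genus zero group containing some $\Gamma_0(N)$.

**Previous results.** The main theorem of Carnahan and Urano [CU] says that $T_\phi$ is quasi-replicable of exponent $|G|$. Their Conjecture 1.1 says that $T_\phi$ is a Hauptmodul. This was known for ordinary traces [B92], for the species of Modular Moonshine [BR, B98, B99, Ca], and for cyclic groups generated by a 4A element [CU]. For 6A, [CU] leaves one series undetermined. I know of no later progress.

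**New results.** Call a prime *relevant* if it divides $|G|$ and is not a unit in $R$.

**Theorem 1.** *If no prime is relevant, then $T_\phi=T_g$ for some $g\in G$. Otherwise there is a single relevant prime $p$, depending on $\phi$, such that $T_\phi$ is quasi-replicable of exponent $p$, with*
$$f^{[m]}=\sum_{id=m}\frac1i\sum_{n:\ p\,\nmid\,\gcd(d,n)}\phi(\psi^iV_{dn+1})\,q^{in}.$$

**Theorem 2.** *Suppose that for every relevant prime $p\le19$, a Sylow $p$-subgroup of $G$ has order $p$ and is central in its normalizer. Then every $T_\phi$ is a Hauptmodul. It is $T_g(\tau)$ or $-T_g(\tau+\frac12)$ for some $g\in\mathbb M$, or one of the non-monstrous functions*
$$T_{58a}=\sqrt{T_{29A}(2\tau)+2},\qquad T_{82a}=\sqrt{T_{41A}(2\tau)}.$$

**Theorem 3.** *If a prime $p\le19$ is not a unit in $R$, then some $T_\phi$ is not a Hauptmodul. For $p\le13$ one can take $G\cong C_p\times C_p$. For $p=17,19$ one can take $G$ to be a Sylow $p$-normalizer.*

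**Corollary.** *The Carnahan–Urano conjecture holds for $R$ and all $G\le\mathbb M$ if and only if $19!\in R^\times$.*

Theorem 2 also covers every cyclic group of square-free order over every $R$. Over $\mathbb Z$, the conjecture already fails for a Klein four-group. We do not classify all individual pairs $(R,G)$.

## 2. Quoted results

**(I) The Monster Lie algebra** ([CU, §§3–4], building on [B92, B98, B99]). Its positive part $\mathfrak n=\bigoplus_{m\ge1,\,n\ge-1}\mathfrak m_{m,n}$ has an $\mathbb M$-stable Lie form over $\mathbb Z_{(p)}$. It carries an $\mathbb M$-invariant contravariant form, nondegenerate over $\mathbb Q$, for which distinct root spaces are orthogonal. If $p\nmid\gcd(m,n)$, then $\mathfrak m_{m,n}$ is self-dual and isomorphic to $V_{mn+1}$ over $\mathbb Z_{(p)}[\mathbb M]$.

Let $\delta$ be the Chevalley–Eilenberg boundary on $\Lambda\mathfrak n_{\mathbb C}$. Its adjoint $d$ is an odd derivation, and $(d+\delta)^2=(a-1)b$ in degree $(a,b)$.

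**(II) Modular Moonshine** [BR, B98, B99, Ca]. Let $g$ have prime order $p$, and let $h\in C_{\mathbb M}(g)$ be $p$-regular. The graded Brauer character of $h$ on $\hat H^0(g,V)-\hat H^1(g,V)$ is $T_{gh}$. Moreover:

* For $g\in$ 2B, $\hat H^0$ lies in even weights and $\hat H^1$ in odd weights.
* For $g\in$ 3B, 5B, 7B, 13B, the central involution of $C(g)/O_p(C(g))$ acts as $(-1)^i$ on $\hat H^i$.
* For the other ("Fricke") classes, $\hat H^1=0$. So $V\otimes\mathbb Z_p$ is a permutation module for $\langle g\rangle$.

**(III) Tables.** Subgroups, power maps and characters are from [At, W]. Small modular irreducibles are from [ABC, J, L]. Coefficients and groups of the $T_g$ are from [CN]. The functions $T_{58a}$ and $T_{82a}$ are completely replicable Hauptmoduln [ACMS, FMN]. Each is its own third replicate, and the second and fourth replicates are $T_{29A}$, respectively $T_{41A}$.

## 3. Proof of Theorem 1

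Let $R_0\subseteq R$ be obtained from $\mathbb Z$ by inverting the non-relevant primes dividing $|G|$. Let $\mathcal A\subseteq\mathrm{Rep}_{R_0}(G)\otimes\mathbb Q$ be the subalgebra generated by all $\psi^iV_n$, or equivalently by all $\Lambda^iV_n$. By base change, $\phi$ induces a homomorphism $\mathcal A\to\mathbb C$. We use the following elementary fact.

**(P)** If finitely many homomorphisms out of a commutative ring are jointly injective, then any homomorphism to $\mathbb C$ factors through the image of one of them.

Indeed, the product of their kernels is zero, so every prime ideal contains one of these kernels.

**Lemma 4.** *If some prime is relevant, then $\phi|_{\mathcal A}$ factors through the image of $\mathcal A$ in $\mathrm{Rep}_{\mathbb Z_p}(G)\otimes\mathbb Q$ for one relevant $p$.*

*Proof.* Suppose $X-Y$ vanishes at every relevant prime. By Krull–Schmidt over $\mathbb Z_p$, the lattices $X$ and $Y$ are in the same genus. By Reiner's theorem (quoted as [CU, Theorem 2.2]), $X-Y$ is torsion. Now apply (P). ∎

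If no prime is relevant, the same argument shows that the ordinary traces are jointly injective on $\mathcal A$. Then $T_\phi$ is a Galois conjugate of some $T_g$, and so equals $T_g$.

The next step avoids using $d$ integrally. Integrality of $d$ is deduced from self-duality of root spaces, which (I) does not supply when $p\mid\gcd(m,n)$. This is why [B98] restricts to degrees $a<p$. We use instead an operator modelled on Kostant's cubic Dirac operator [K].

**Proposition 5.** *In $\mathrm{Rep}_{\mathbb Z_{(p)}}(\mathbb M)$, the coefficient of $x^ay^b$ in*
$$\prod_{m\ge1,\ p\,\nmid\,\gcd(m,n)}\Lambda_{-x^my^n}(V_{mn+1})$$
*is zero whenever $p\nmid(a-1)b$.*

*Proof.* Write $\mathfrak n=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the sum of the root spaces with $p\mid\gcd(m,n)$. Grade $\Lambda\mathfrak n$ by the number of factors from $\mathfrak k$. Put $S=\Lambda\mathfrak p$ and $\mathbb D=d+\delta$. Let $D$ be the restriction of $\mathbb D$ to $S_{\mathbb C}$, followed by orthogonal projection to $S_{\mathbb C}$.

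The projection of $\delta$ preserves the lattice $S$. So does its adjoint, since $S$ is self-dual. Hence $D$ is an odd $\mathbb M$-equivariant endomorphism of each $S_{a,b}$.

We claim that every eigenvalue $\mu$ of $D$ on $S_{a,b}\otimes\mathbb C$ satisfies $\mu^2\in(a-1)b+p\mathbb Z$.

For homogeneous $\xi\in\mathfrak k$, let $\iota_\xi$ be the adjoint of $\xi\wedge$, and put $\Theta_\xi=\mathbb D\iota_\xi+\iota_\xi\mathbb D$. The adjoint of $\Theta_\xi$ is $\pm\operatorname{ad}\xi+(d\xi)\wedge$. Here $\operatorname{ad}\xi$ preserves $\mathfrak k$ and $\mathfrak p$, and $d\xi\in\Lambda^2\mathfrak k_{\mathbb C}\oplus\Lambda^2\mathfrak p_{\mathbb C}$. So $\Theta_\xi$ changes the $\mathfrak k$-degree by $0$ or $-2$.

The commutator $[\Theta_\xi,\mathbb D]=[\iota_\xi,\mathbb D^2]$ vanishes on $S$, because $\iota_\xi S=0$ and $\mathbb D^2$ is scalar in each degree. Also, $\mathbb DS$ has $\mathfrak k$-degree at most $1$. Taking components of $\mathfrak k$-degree $0$ therefore gives $\Theta_\xi D=D\Theta_\xi$ on $S_{\mathbb C}$.

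Now let $Dv=\mu v$ with $v\ne0$. If some $\Theta_\xi v\ne0$, it is a $\mu$-eigenvector whose degree is congruent to $(a,b)$ modulo $p$ and has smaller first coordinate. The claim then follows by induction on $a$. Otherwise $\iota_\xi\mathbb Dv=0$ for all $\xi$. Then $\mathbb Dv=Dv=\mu v$, so $\mu^2=(a-1)b$. This proves the claim.

If $p\nmid(a-1)b$, it follows that $\det D^2$ is a unit in $\mathbb Z_{(p)}$. Thus $S_{a,b}^{\rm even}\cong S_{a,b}^{\rm odd}$, which by (I) is the assertion. ∎

Restrict this identity to $G$ and apply $\phi$, with $p$ as in Lemma 4. The product becomes $\exp(-\sum x^mf^{[m]}(y))$. The other conditions on $f^{[m]}$ are immediate from its formula. This proves Theorem 1. ∎

If $|\phi(\Lambda^iV_n)|\le\operatorname{rank}\Lambda^iV_n$ for all $i,n$, Newton's identities show that every $f^{[m]}$ converges on the upper half-plane. This applies to all the species constructed below.

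## 4. Normalizers acting on Tate cohomology

Let $P=\langle g\rangle$ have prime order $p\ge17$. Put $\bar N=N_{\mathbb M}(P)/P$ and $\bar C=C_{\mathbb M}(P)/P$; both are $p'$-groups. Put $W=\hat H^0(P,V)$.

The space $W$ inherits a Virasoro action of central charge $24$ that commutes with $\bar N$. It also inherits a nondegenerate invariant symmetric form, for which $L_j$ is adjoint to $L_{-j}$. We have $W_1=0$. Let $f_h=\sum a_n(h)q^n$ be the graded Brauer character of $h\in\bar N$, so that $a_n(h)$ is its value on $W_{n+1}$.

On $p$-permutation lattices, $\hat H^0$ is the Brauer quotient. It is symmetric monoidal, so it commutes with $\Lambda^i$ for $i<p$. Proposition 5 therefore gives
$$[x^ay^b]\ \exp\Big(-\sum_{i,m\ge1}\sum_n \frac{a_{mn}(h^i)}{i}x^{mi}y^{ni}\Big)=0\qquad(2\le a\le4,\ p\nmid b).\tag{1}$$
For $a=2$, this expresses the $\bar N$-module $W_{2b+1}$ through tensor products and exterior squares of the $W_j$ with $j\le b+2$. In particular,
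$$W_5\cong W_4\oplus\Lambda^2W_2.\tag{2}$$

**Lemma 6.** *If $h\in\bar N$ acts trivially on $W_2,W_3,W_4$, then it acts trivially on $W$.*

*Proof.* Otherwise take $k\ge4$ minimal such that there is $0\ne v\in(h-1)W_{k+1}$. Then $L_jv=0$ for $j>0$, so $L_jL_{-j}v=2j(k+j^2)v$.

Choose the least $j\ge0$ such that $k+j=2b$ with $p\nmid b$. There are four cases: $j=0$; $j=1$ and $p\nmid k+1$; $j=2$ and $p\mid k$; $j=3$ and $p\mid k+1$. In the last three, $L_{-j}v\ne0$. So in every case $h$ is nontrivial on $W_{2b+1}$. In every case also $b+2\le k$. This contradicts (1) with $a=2$. ∎

Let $Q_n=\ker L_1|_{W_n}$. The $\mathfrak{sl}_2$ relations give $W_n=L_{-1}W_{n-1}\perp Q_n$ for $3\le n\le5$, with $L_{-1}$ injective. The operator
$$\kappa=L_{-2}-\tfrac{3}{4w+2}L_{-1}^2$$
maps $Q_w$ to $Q_{w+2}$. On primary vectors it multiplies the form by $4w+12-\frac{9w}{2w+1}$. This factor is $82/5$ for $w=2$ and $141/7$ for $w=3$. On the conformal vector $\omega$ the factor is $142/5$.

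Put $U_2=\omega^\perp\subset W_2$ and $U_3=Q_3$. Both consist of primary vectors. For $p\ne41,71$ we obtain
$$W_2\cong 1\oplus U_2,\qquad W_3\cong W_2\oplus U_3,\qquad W_4\cong W_3\oplus W_2\oplus U_4,\tag{3}$$
where the $U_i$ are nondegenerate $\bar N$-modules. For $p=41,71$, the dimensions below show that $W_4=L_{-1}W_3+\langle\kappa\omega\rangle$, and we put $U_4=0$.

| $p$ | $\bar C$ | $\dim W_2,W_3,W_4$ | $(a_1,a_2,a_3)$ for the other $T_{gh}$ | $\dim U_2,U_3,U_4$ |
|---|---|---|---|---|
| 17 | $L_3(2)$ | 7, 14, 29 | 34A (3,2,5); 51A (1,2,2); 68A (1,0,1); 119A (0,0,1) | 6, 7, 8 |
| 19 | $A_5$ | 6, 10, 21 | 38A (2,2,5); 57A (0,1,0); 95A (1,0,1) | 5, 4, 5 |
| 23 | $S_4$ | 4, 7, 13 | 46A (0,−1,1); 46C (2,1,3); 69A (1,1,1); 92A (0,1,1) | 3, 3, 2 |
| 29 | $C_3$ | 3, 4, 7 | 87A (0,1,1) | 2, 1, 0 |
| 31 | $S_3$ | 3, 3, 6 | 62A (1,1,2); 93A (0,0,0) | 2, 0, 0 |
| 41 | 1 | 2, 2, 3 | | 1, 0, 0 |
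| 47 | $C_2$ | 1, 2, 3 | not needed | 0, 1, 0 |
| 59 | 1 | 1, 1, 2 | | 0, 0, 0 |
| 71 | 1 | 1, 1, 1 | | 0, 0, 0 |

These characters show that each nonzero $U_i$ is absolutely irreducible for $\bar C$, with one exception. For $p=29$, $U_2$ is the sum of the two nontrivial characters of $C_3$.

**Proposition 7.** *For $p\ge23$, every $f_h$ is a McKay–Thompson series, $T_{58a}$ or $T_{82a}$.*

*Proof.* For $p=23,31,47,59,71$ we have $\bar N=C_{(p-1)/2}\times\bar C$, and $(p-1)/2$ is odd. The first factor acts on each $U_i$ by orthogonal scalars, hence trivially. Now apply Lemma 6 and (II).

For $p=29$ we have $\bar N=C_3\rtimes C_{28}$, where a generator of $C_{28}$ inverts $C_3$. An element $h$ inverting $C_3$ swaps the two isotropic eigenlines in $U_2\otimes\overline{\mathbb F}_p$, so it acts on $U_2$ as a reflection. It acts as $\pm1$ on $U_3$. By Lemma 6, $\bar N$ acts on $W$ through $S_3$.

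By (2), $Q_5\cong\Lambda^2W_2\cong U_2\oplus\det U_2$. Since $\kappa$ embeds $U_3$ in $Q_5$, we get $U_3\cong\det U_2$. So the involutions of $S_3$ have $(a_1,a_2,a_3)=(1,0,1)$.

For $p=41$, $\bar N$ acts on $W$ through its sign on $U_2$. An element acting nontrivially has $(a_1,a_2,a_3)=(0,0,1)$.

The next lemma finishes both cases. ∎

**Lemma 8.** *Let $(p,f)=(29,T_{58a})$ or $(41,T_{82a})$. If $h^2=1$ on $W$ and $f_h\equiv f\pmod{q^4}$, then $f_h=f$.*

*Proof.* Write $f=\sum a_nq^n=q^{-1}u(q^2)$. For $p=29$ and $p=41$ respectively,
$$u=1+z+z^2+z^3+2z^4+2z^5+4z^6+3z^7+5z^8+6z^9+\cdots,$$
$$u=1+z^2+z^3+z^4+z^5+2z^6+2z^7+2z^8+2z^9+\cdots.$$
Put $\epsilon_j=a_j(h)-a_j$ and $E_m=\sum_n\epsilon_{mn}y^n$. Suppose $k\ge4$ is least with $\epsilon_k\ne0$.

By replicability of $f$, the exponential in (1) equals, modulo $x^5$,
$$(1-f(y)x+a_1x^2+a_3x^4)\exp\Big(-\sum_mE_mx^m-\tfrac13E_1(y^3)x^3\Big).$$
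Since $E_m$ has order at least $k/m$, we obtain for $p\nmid n$:

1. $\epsilon_{2n}=[y^n]\,fE_1$ if $n<2k$;
2. $\epsilon_{3n}=[y^n]\,(fE_2-a_1E_1)$ if $n<3k/2$;
3. $\epsilon_{4n}=[y^n]\,(fE_3-a_1E_2)$ if $n<k$.

These imply:

* **(A)** $\epsilon_{2n}=0$ if $p\nmid n$ and $n\le k-2$.
* **(B)** $\epsilon_{3n}=0$ if $2n+2<k$.

Statement (A) follows from relation 1. For $p\nmid n$, (B) follows from relation 2. For $p\mid n$, induction and relation 3 at $n-1$ give $\epsilon_{3n}=\epsilon_{4n-4}$, which is zero by (A).

*Suppose $k=5$.* The three relations give in turn
$$\epsilon_6=\epsilon_{10}=\epsilon_{12}=0,\quad \epsilon_8=\epsilon_9=\epsilon_5,\quad\epsilon_7=-a_1\epsilon_5,\quad\epsilon_{15}=\epsilon_{16}=0.$$
Relation 1 at $n=8$ then reads $(1-a_1^2+a_3)\epsilon_5=0$, a contradiction.

*Suppose $k=2l+1\ge7$ and $p\nmid l(l+1)(l+2)$.* Relations 1, 3, 2, together with (A) and (B), give $\epsilon_k=\epsilon_{4l}=\epsilon_{3l+3}=\epsilon_{2l+4}=0$, a contradiction.

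If $k$ is even, (A) forces $p\mid k$. So the remaining cases are $k\in\{2\nu-3,\,2\nu-1,\,2\nu,\,2\nu+1\}$ with $p\mid\nu$ and $\nu\ge29$.

Put $\alpha=\epsilon_{2\nu}$. By (A), $E_2=\alpha y^\nu+O(y^{\nu+10})$. By relation 2 and (B), $E_3=y^\nu(\alpha f+\beta)+O(y^{\nu+9})$ for some $\beta$. Comparing relation 3 at $n$ with relation 1 at $2n$ gives, for some $\gamma$,
$$u(z)\sum_n\epsilon_{2n+1}z^n=z^\nu\big(\alpha f(z)^2+\beta f(z)+\gamma\big)+O(z^{\nu+8}).$$
Hence $\epsilon_{2\nu+2i+1}=[z^i]\,(\alpha f^2+\beta f+\gamma)/u$ for $-2\le i\le7$. The coefficients of $z^i$ are:

| $i$ | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|---|---|
| $p=29$: $f^2/u$ | 1 | −1 | 2 | −2 | 2 | −2 | 0 | 1 | −2 | 2 |
| $f/u$ | 0 | 1 | −1 | 1 | −1 | 0 | 0 | −2 | 3 | −3 |
| $1/u$ | 0 | 0 | 1 | −1 | 0 | 0 | −1 | 1 | −2 | 3 |
| $p=41$: $f^2/u$ | 1 | 0 | −1 | −1 | 2 | 1 | 0 | −3 | 1 | 2 |
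| $f/u$ | 0 | 1 | 0 | −1 | −1 | 1 | 1 | 0 | −2 | 0 |
| $1/u$ | 0 | 0 | 1 | 0 | −1 | −1 | 0 | 1 | 0 | −1 |

Since $\nu\ge29$, (B) shows that $\epsilon_{2\nu+2i+1}=0$ for all $i$ in this range lying in one residue class modulo $3$. For either prime, the columns in any residue class have rank $3$. So $\alpha=\beta=\gamma=0$, and $\epsilon_k=0$, a contradiction. ∎

## 5. Proof of Theorem 2

We may assume some prime is relevant. Take $p$ as in Lemma 4. A Sylow $p$-subgroup $P=\langle g\rangle$ of $G$ has order $p$, since $p^2\nmid|\mathbb M|$ for $p\ge23$.

By Green correspondence, and because projective lattices are determined by their characters, a $\mathbb Z_pG$-lattice is determined by two data: its character, and the nonprojective part of its restriction to $N_G(P)$.

*Suppose $P$ is central in $N_G(P)$,* so that $N_G(P)=P\times H$. The nonprojective indecomposable lattices for this group are $U$ and $U\otimes I$. Here $U$ is an irreducible $\mathbb Z_pH$-lattice and $I$ is the augmentation ideal of $\mathbb Z_pP$. Their multiplicities are determined by the $H$-modules $\hat H^0$ and $\hat H^1$.

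The Brauer character of $h\in H$ on $\hat H^0-\hat H^1$ is the trace of $gh$. Its Brauer character on $\hat H^0\oplus\hat H^1$ is also a ring homomorphism [B98, Corollary 2.2]. So these homomorphisms and the ordinary traces are jointly injective. By (II), their series are McKay–Thompson series or have the form $-T_{gh}(\tau+\frac12)$.

*Suppose $p\ge23$.* All $\Lambda^iV_n$ are $p$-permutation lattices. On such lattices, the ordinary traces and the Brauer characters of $N_G(P)/P$ on $\hat H^0$ are jointly injective ring homomorphisms [Be, §5.5]. Proposition 7 lists the series given by these Brauer characters.

In both cases (P) shows that $T_\phi$ is a Galois conjugate of a listed series. These series have rational coefficients, so Theorem 2 follows. ∎

In particular, suppose $G$ is cyclic of square-free order and its elements of prime order are Fricke. Then every $T_\phi$ is $T_g$ for some $g\in G$. So no extra series occurs for 6A or for the classes $pq$A, as [CU] expected.

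## 6. Necessary conditions for being a Hauptmodul

Consider modular functions for congruence subgroups that are holomorphic on the upper half-plane. By strong approximation, the action $f|\gamma=f\circ\gamma$ of $SL_2(\mathbb Q)$ extends to $SL_2(\mathbb A_f)$, with open stabilizers. Put $t_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. We use two standard facts.

**(Q)** Let $\lambda$ be a prime above $\ell$, and let $r\ne\ell$ be a prime. For functions with cyclotomic $\lambda$-integral coefficients, $SL_2(\mathbb Q_r)$ preserves congruences of $q$-expansions modulo $\lambda$.

For $SL_2(\mathbb Z_r)$ this is [DR, VII.3.12]. It is clear for the $t_s$, and these elements together generate $SL_2(\mathbb Q_r)$.

**(S)** Let $\sigma\in\mathrm{Aut}(\mathbb C)$ act on roots of unity by $d\in\hat{\mathbb Z}^\times$, and put $u=\mathrm{diag}(1,d)$. If $\gamma\in GL_2^+(\mathbb Q)$ and $[u,\gamma]=u\gamma u^{-1}\gamma^{-1}$ both fix $f$, then $\gamma$ fixes $f^\sigma$.

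This follows from Shimura's action of $GL_2(\mathbb A_f)$, in which $u$ acts on coefficients as $\sigma$ [Sh, Ch. 6].

Let $f=q^{-1}+\sum_{n\ge1}a_nq^n$ be a Hauptmodul with group $\Gamma<SL_2(\mathbb R)$. Let $M=M(f)$ be the least positive value of $c^2$ over the lower left entries $c$ of elements of $\Gamma$.

**Lemma 9.**

* (a) *$M$ is an integer, and $\Gamma$ contains a rational unipotent matrix with lower left entry $-M$. Some $\tilde f=e^{2\pi is}f(\tau+s)$ with $s\in\mathbb Q$ is $\Gamma_1(M)$-invariant.*
* (b) *With $\varrho=e^{-4\pi/\sqrt M}$, we have $\sum n|a_n|^2\varrho^{n+1}\le1$. In particular $|a_1|\le e^{4\pi/\sqrt M}$.*
* (c) *If $M=1,2,3$, then $|a_1|=196884,\,4372,\,783$ respectively. If $M=6$, then $|a_1|\le79$.*
* (d) *The $a_n$ lie in a compositum of quadratic fields.*
* (e) *If $a_1\in\mathbb Q(\sqrt5)\setminus\mathbb Q$, then $25\mid M$.*
* (f) *If $a_1=1+\sqrt2$, then $8\mid M$.*

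*Proof.* The group $\Gamma$ is commensurable with $SL_2(\mathbb Z)$, so it maps into $PGL_2(\mathbb Q)$. Its stabilizer of $\infty$ is $\pm t_{\mathbb Z}$.

(a) For $\gamma\in\Gamma$, the matrix $\pi=\gamma t_1\gamma^{-1}$ is rational, with lower left entry $-c^2$. The trace of $t_1\pi$ is $2-c^2$. It is an integer, because a power of $t_1\pi$ is integral.

Take $c^2=M$ and $s=\gamma\infty$. Then $\tilde f$ is fixed by $t_1$ and $\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$. These topologically generate the adelic closure of $\Gamma_1(M)$.

(b) For $c\ne0$ we have $\operatorname{Im}\gamma\tau\le1/(c^2\operatorname{Im}\tau)$. So $f$ is injective on $0<|q|<\sqrt\varrho$. Apply Gronwall's area theorem.

For the remaining parts, let $H_r$ be the stabilizer of $f$ in $SL_2(\mathbb Q_r)$. It is normalized by $\Gamma$. The group $\Gamma$ has finite orbits on the Bruhat–Tits tree at $r$, so it fixes a point. By approximation, $H_r$ fixes every point that $\Gamma$ fixes. We make two observations, which apply equally to $\tilde f$.

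**(T)** *If $H_r$ contains the pro-$r$ Iwahori subgroup of an edge $e$, then either $\Gamma$ stabilizes $e$, or $\Gamma$ fixes an endpoint of $e$ and $H_r$ is the full stabilizer of that endpoint.* Indeed, this subgroup fixes only the points of $e$, and the subgroups of two distinct edges at a vertex generate the vertex stabilizer.

**(G)** *If $[u,\gamma]$ fixes $f$ for all $\gamma\in\Gamma$, then $f^\sigma=f$.* Indeed, $f^\sigma$ is $\Gamma$-invariant by (S), and it has the same degree as $f$ on a modular curve. So it is the normalized Hauptmodul of $\Gamma$.

(c) Here $\pm\Gamma_1(M)=\Gamma_0(M)$. Apply (T) to $\tilde f$, which is not fixed by any $t_{1/r}$. It follows that the group of $\tilde f$ lies between $\Gamma_0(M')$ and its Atkin–Lehner extension $\Gamma_0(M')^+$, for some $M'\mid M$.

In $\Gamma_0(M')^+$ we have $c^2=k^2M'^2/j$ with $k\in\mathbb Z$ and $j\mid M'$. Since $M$ is square-free, this forces $M'=M$, and the Fricke involution fixes $\tilde f$. So $\tilde f$ is $T_{1A},T_{2A},T_{3A},T_{6A}$ or $T_{6B}$.

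(d) If $d=a^2$, then $u$ is a scalar times $\mathrm{diag}(a^{-1},a)$, which lies in the closure of $\Gamma_0(N)$. By (G), every square in $\mathrm{Aut}(\mathbb C)$ fixes $f$.

(e) Suppose $25\nmid M$. By (a), $H_5$ contains a pro-$5$ Iwahori subgroup. It also contains the diagonal subgroup of $SL_2(\mathbb Z_5)$. By (T), $H_5$ is therefore the full stabilizer of a point fixed by $\Gamma$. This point is fixed by $\mathrm{diag}(2,\frac12)$, so it lies on the standard apartment.

Take $d=2$ at $5$ and $d=1$ elsewhere. Then $u$ fixes this point too, so $[u,\Gamma]\subseteq H_5$. By (G), $\sigma$ fixes $f$, although $\sigma\sqrt5=-\sqrt5$.

(f) Suppose $8\nmid M$, and replace $f$ by $\tilde f$. Then $H_2$ contains the closure of $\Gamma_0(4)$. This closure is the pointwise stabilizer $K_v$ of the ball of radius $1$ about a vertex $v$ of the standard apartment, and it fixes nothing else. So $\Gamma$ fixes a point of that ball.

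Take $d=5$ at $2$ and $d=1$ elsewhere. Then $u$ fixes the ball of radius $2$ about $v$. Let $\gamma\in\Gamma$.

* If $\operatorname{dist}(v,\gamma v)\le1$, then $[u,\gamma]\in K_v$.
* Otherwise the distance is $2$, and $\Gamma$ fixes the middle vertex. The groups $K_v$ and $K_{\gamma v}$ generate the stabilizer of that vertex, so again $[u,\gamma]\in H_2$.

By (G), $\sigma$ fixes $\tilde f$. Hence it fixes $|a_1|^2=3+2\sqrt2$, although $\sigma\sqrt2=-\sqrt2$. ∎

**Lemma 10.** *Let $f,f'$ be Hauptmoduln with cyclotomic integer coefficients that are congruent modulo a prime above $\ell$. For each prime $r\ne\ell$, they are fixed by the same unipotent elements of $SL_2(\mathbb Q_r)$.*

*Proof.* Suppose such a unipotent $\pi$ fixes $f$. By (Q), $f'|\pi\equiv f$, so $f'|\pi$ has a pole at $\infty$. All poles of $f'$ are equivalent to $\infty$, so $f'|\pi=f'(m\tau+s)$ with $m,s\in\mathbb Q$.

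Comparing polar parts gives $m=1$ and $e^{2\pi is}\equiv1$. Thus $s\in\mathbb Z[1/\ell]$. View $t_s$ in $SL_2(\mathbb Q_\ell)$, where it commutes with $\pi$. Then $f'|\pi^j=f'|t_{js}$ for all $j$. Taking $j$ to be a large power of $r$ gives $js\in\mathbb Z$, so $s\in\mathbb Z$. ∎

If a rational unipotent $\pi$ fixes $f$, so does each of its local components, since these lie in the closure of $\pi^{\mathbb Z}$. In the setting of Lemma 10, some $\pi^{\ell^j}$ therefore fixes $f'$. By Lemma 9(a):

**(C)** *If $f'=T_{10D},\,T_{17A},\,T_{57A}$, then some $\ell^jM(f)$ is divisible by $10,\,17,\,171$ respectively.*

For the first two, note that for square-free $N$, unipotent elements of $\Gamma_0(N)^+$ have lower left entry divisible by $N$. For the third, $T_{57A}(\tau)^3=T_{19A}(3\tau)+3$. So its group has one cusp, every unipotent is conjugate to a power of $t_1$, and every $c^2$ is divisible by $9\cdot19$.

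## 7. Proof of Theorem 3

### 7.1 Construction of species

Choose a valuation ring of $\mathbb C$ that contains $R$ and has residue field $K$ of characteristic $p$. Extend scalars to it, discard torsion, and reduce. This gives a homomorphism $X\mapsto\bar X$ from $\mathrm{Rep}^\natural_R(G)$ to $\mathrm{Rep}_K(G)$.

For $g$ of order $p$, put
$$B_i^gY=\frac{\ker(g-1)\cap(g-1)^{i-1}Y}{\ker(g-1)\cap(g-1)^iY}.$$
This is the multiplicity space of the Jordan block $J_i$ in $Y$. Semisimplification is a monoidal functor (see [EO]). So for $l<p$ there are natural isomorphisms
$$B_l^g(Y\otimes Z)\cong\bigoplus_{i,j<p}(B_i^gY\otimes B_j^gZ)^{\oplus N_{ij}^l},$$
where $N_{ij}^l$ is the multiplicity of $J_l$ in $J_i\otimes J_j$. By naturality, they are equivariant for every element commuting with $g$.

If $\theta^{2p}=1$ and $\theta\ne\pm1$, the map $J_i\mapsto[i]_\theta=(\theta^i-\theta^{-i})/(\theta-\theta^{-1})$ is multiplicative and kills $J_p$.

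Let $G=\langle g,x\rangle\cong C_p^2$, and put $\dim_\theta Y=\sum_j[j]_\theta\dim B_j^xY$. Then, for any two such roots of unity $\theta,\theta'$, the map $X\mapsto\sum_i[i]_{\theta'}\dim_\theta B_i^g\bar X$ is a species.

For odd $p$, the three indecomposable $\mathbb Z_p\langle g\rangle$-lattices reduce to $J_1,J_{p-1},J_p$. This gives natural identifications $B_1^g\bar V=\hat H^0(g,V)\otimes K$ and $B^g_{p-1}\bar V=\hat H^1(g,V)\otimes K$. The first also holds for $g\in$ 2A. Choosing $[p-1]_{\theta'}=\pm1$, we see that
$$T_\theta^\pm=\sum_n\big(\dim_\theta\hat H^0(g,V_n)\pm\dim_\theta\hat H^1(g,V_n)\big)q^{n-1}$$
are series of the form $T_\phi$. We write $W_2=\hat H^0(g,V_2)$, and omit the sign when $\hat H^1=0$.

### 7.2 The prime 2

Let $G$ be the 2A-pure four-group with centralizer $2^2.{}^2E_6(2)$. Then $a_1=\dim Y$, where $Y=B_1^xW_2$.

The space $W_2$ has dimension $4372$, and an element of order $17$ has Brauer character $3$ on it (class 34A). So the simple group $C(g)/\langle g\rangle$ acts faithfully. Hence $a_1$ is even and $a_1<4372$.

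Suppose $a_1<572$. The irreducible modules of the simple group ${}^2E_6(2)$ in characteristic $2$ of dimension below $572$ have dimensions $1$ and $78$ [L]. So, in the Grothendieck group,
$$[W_2]\equiv[Y]=\alpha[1]+\beta[78]\pmod 2.$$

Take an element of order $17$ in $\Omega_8^-(2)$. Its Brauer character on the natural module is a root $\eta$ of $\eta^2+\eta-4$. On each half-spin module it is $-1$, and on the exterior square of the natural module it is $2-\eta$. The branching $78=28+2(8_v+8_s+8_c)+2\cdot1$ gives the value $2+\eta$ on the $78$.

Thus $3\equiv\alpha+\beta(2+\eta)\pmod2$. This forces $\beta$ even and $\alpha$ odd, contradicting the parity of $a_1$.

So $a_1\ge572>e^{2\pi}$. If $T_\theta$ were a Hauptmodul, Lemma 9(b) would give $M\le3$. This contradicts Lemma 9(c), since $a_1$ is even and less than $4372$.

This series is congruent to $T_{1A}$ modulo $2$, so it is not a Laurent polynomial. It therefore also refutes the conjecture in [CU] that every quasi-replicable series is a Hauptmodul or a Laurent polynomial.

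### 7.3 The prime 3

Let $G$ be the 3A-pure group $3^2$ with normalizer $(3^2{:}2\times O_8^+(3)).S_4$. Choose a $3$-element of this normalizer that induces triality on $O_8^+(3)$, and choose $g\in G\setminus\{1\}$ fixed by it. This element commutes with $x$ on $W_2$. So the composition factors of $Y=B_1^xW_2\oplus B_2^xW_2$ are stable under triality.

Let $F=T_{e^{\pi i/3}}$ and $F'=T_{e^{2\pi i/3}}$. Then $F\equiv F'\pmod2$ and $F'\equiv T_{1A}\pmod3$.

The space $W_2$ has dimension $783$. Elements of orders $5$ and $13$ have Brauer characters $8$ and $3$ on it (classes 15A and 39A). So the simple group $Fi_{24}'$ acts faithfully, and $|a_1(F')|\le a_1(F)=\dim Y<783$.

Suppose $\dim Y<80$. The irreducible modules of the simple group $O_8^+(3)$ in characteristic $3$ in this range have dimensions $1,28,35,35,35$ [L]. Triality permutes the last three cyclically, so they do not occur in $Y$. Hence
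$$[W_2]\equiv\alpha[1]+\beta[28]\pmod3.$$

An element of order $13$ has Brauer character $2+\eta$ on the natural module, where now $\eta^2+\eta=3$. So it has character $3+2\eta$ on the $28$. This forces $3\mid\beta$. Then the character of $W_2$ is constant modulo $3$, contradicting $783\not\equiv8$. So $80\le a_1(F)<783$.

Suppose both $F$ and $F'$ are Hauptmoduln. Lemma 9(b) gives $M(F)\le8$, and Lemma 9(c) then gives $3\nmid M(F)$. By Lemmas 9(a) and 10, $F'$ is fixed by a unipotent element of $SL_2(\mathbb Q_3)$ whose lower left entry is a unit. So some $F'|t_s$, with $s\in\mathbb Q_3$, is fixed by $SL_2(\mathbb Z_3)$.

By Lemma 10 applied to $F'$ and $T_{1A}$, this translate is also fixed by $SL_2(\mathbb Z_r)$ for all $r\ne3$. It is therefore a root of unity times $T_{1A}$, contradicting $|a_1(F')|<783$.

### 7.4 The prime 5

Let $g\in$ 5B, with centralizer $5^{1+6}{:}2.J_2$, where $J_2$ here denotes the Hall–Janko group. By (II), the total dimension series of Tate cohomology is $T_{10D}$. The values of $a_1$ for 5B and 10D are $9$ and $21$. So $\dim W_2=15$, and $Z=\hat H^1(g,V_2)$ is the faithful irreducible $6$-dimensional module of $2.J_2$. It is symplectic.

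An element of order $7$ has Brauer character $1$ on $W_2$ (classes 35B and 70B), so the action on $W_2$ is nontrivial. The conformal vector splits off. The only nontrivial irreducible module of the Hall–Janko group in characteristic $5$ of dimension at most $14$ has dimension $14$. Hence $W_2\cong1\oplus14\cong\Lambda^2Z$.

Consider the subgroup $A_4\times A_5$ of the Hall–Janko group. Its normal four-group lifts to $Q_8$. So $Z=Z_2\otimes Z_3$, where $Z_2$ is the $2$-dimensional module of $Q_8$ and $Z_3$ is a $3$-dimensional orthogonal space.

Let $x$ be an element of order $5$ lying over $A_5$. It is a nontrivial unipotent isometry of $Z_3$, hence a single Jordan block. So $Z=2J_3$ and $W_2=J_1+3J_3+J_5$ as $\langle x\rangle$-modules.

For $\theta=e^{6\pi i/5}$ we have $[3]_\theta=(1+\sqrt5)/2$. Therefore
$$a_1(T_\theta^+)=\tfrac12(7+5\sqrt5)>9,\qquad T^+_\theta\equiv T_{10D}\pmod{1-\theta}.$$
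If $T_\theta^+$ were a Hauptmodul, Lemma 9(e) and (C) would give $50\mid M$. Lemma 9(b) would then give $|a_1|<6$, a contradiction.

### 7.5 The primes 7, 11 and 13

Let $\theta=e^{2\pi i/p}$. Let $x$ have order $p$ in $2.A_7$, $M_{12}$ or $L_3(3)$ respectively. In each group, the normalizer of the Sylow subgroup $\langle x\rangle$ is its extension by an abelian $p'$-group. By Green correspondence, $x$ has exactly one Jordan block of size less than $p$ on each nonprojective irreducible module.

* For $g\in$ 7B, the centralizer is $7^{1+4}{:}2.A_7$. The module $\hat H^1(g,V_2)$ is faithful for $2.A_7$, of dimension $(10-2)/2=4$ (classes 14C and 7B). So it is irreducible. Hence $a_1(T_\theta^+)-a_1(T^-_\theta)=2[4]_\theta$, which has degree $3$ over $\mathbb Q$.
* For $g\in$ 11A, the centralizer is $11\times M_{12}$. The module $\omega^\perp\subset W_2$ has dimension $16$ and Brauer character $1$ on elements of order $5$ (class 55A). The irreducibles of dimension at most $16$ are $1,11,11,16$, all with value $1$ there. So the module is irreducible, and $a_1=1+[5]_\theta$ has degree $5$.
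* For $g\in$ 13A, the centralizer is $13\times L_3(3)$. The module $\omega^\perp$ has dimension $11$ and is nontrivial (class 26A), hence irreducible. So $a_1=1+[11]_\theta$ has degree $6$.

In each case Lemma 9(d) shows that some $T_\phi$ is not a Hauptmodul.

### 7.6 The primes 17 and 19

Take $G=N_{\mathbb M}(P)$, with the notation of §4. For odd $p$, the $p$-permutation modules are closed under summands, tensor products and exterior powers. So the reduction of $\mathrm{Rep}^\natural_R(G)$ lies in their span. The Brauer character of $h$ on the Brauer quotient is then a species, and its series is $f_h$.

The group $\bar N$ induces all of $\mathrm{Aut}(\bar C)$, which is $PGL_2(7)$ for $p=17$ and $S_5$ for $p=19$. Each $U_i$ extends to an orthogonal representation of $\mathrm{Aut}(\bar C)$. By Schur's lemma, $h$ acts on $U_i$ as in this extension, up to sign.

**The prime 17.** Let $h$ induce an element of order $8$ in $PGL_2(7)$. Its Brauer characters on $U_2,U_3,U_4$ are $\pm\sqrt2,\pm1,0$. By Lemma 6, $h^8=1$ on $W$, so $f_h\equiv T_{17A}$ modulo a prime above $2$. Replacing $h$ by $h^3$ if necessary, (3) gives
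$$a_1=1+\sqrt2,\qquad a_2\ge\sqrt2,\qquad a_3\ge1+2\sqrt2.$$

If $f_h$ were a Hauptmodul, Lemma 9(f) and (C) would give $136\mid M$, so $\varrho>1/3$. Then
$$a_1^2\varrho^2+2a_2^2\varrho^3+3a_3^2\varrho^4>1.3,$$
contradicting Lemma 9(b).

**The prime 19.** We first determine the sign on $U_2$. Each 2A involution $t$ has an axis $e_t$, the unique Ising vector fixed by $C_{\mathbb M}(t)$. By uniqueness it lies in $V_2\otimes\mathbb Q$. By [Co],
$$4(e_t,e_{t'})=1,\ \tfrac18,\ \tfrac1{64},\ \tfrac3{128}\quad\text{for } tt'\in\text{1A, 2A, 3C, 5A},$$
and all inner products of axes lie in $\mathbb Z[\frac12]$.

The self-dual lattice $V'=\omega^\perp\subset V_2\otimes\mathbb Z_{(19)}$ is irreducible modulo $19$ [J]. So the vectors $e_t-\omega/48$ span $19^jV'$ for some $j$. Their inner products are $19$-integral, and their norm $47/192$ is a unit. Hence $j=0$, and the axes are $19$-integral.

The subgroup $A_5\le C_{\mathbb M}(P)$ has classes 2A, 3C, 5A. Its fifteen axes are fixed by $P$. They give an $\bar N$-map to $W_2$ from the permutation module on the fifteen involutions.

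Identify $(ab)(cd)$ with the edge $\{ab,cd\}$ of the Petersen graph. Let $U$ be the $5$-dimensional constituent of the vertex permutation module of $S_5$, embedded in the edge module. The relation "$tt'$ has order $3$" defines the line graph, and has eigenvalue $2$ on $U$. The relation "order $2$" defines five disjoint triangles, and has eigenvalue $-1$ on $U$. So "order $5$" has eigenvalue $-2$.

The Gram matrix $4(e_t,e_{t'})$ therefore acts on $U$ by
$$1-\tfrac18+\tfrac2{64}-\tfrac6{128}=\tfrac{55}{64}\not\equiv0\pmod{19}.$$
Hence $U_2\cong U$ as an $\bar N$-module.

Let $h$ induce $(12)(345)$. Its Brauer characters on $U_2,U_3,U_4$ are $1,\pm1,\pm1$. By Lemma 6, $h^2$ acts on $W$ as an element of order $3$ in $\bar C$. So $a_1(h^2)=0$ and $f_h\equiv T_{57A}\pmod2$. By (3) and (2),
$$a_1=2,\qquad a_2\ge1,\qquad a_3\ge2,\qquad a_4=a_3+2\ge4.$$

If $f_h$ were a Hauptmodul, (C) would give $171\mid M$, so $\varrho>3/8$. Then
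$$\sum n|a_n|^2\varrho^{n+1}\ge4\varrho^2+2\varrho^3+12\varrho^4+64\varrho^5>1.3,$$
contradicting Lemma 9(b).

This proves Theorem 3. Together with Theorem 2, it proves the Corollary. ∎
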